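# Group selection without a minimum signal condition in high-dimensional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent group selection requires every important group to lie well above the noise level. When this fails, the natural object of inference is the spike-and-slab posterior distribution on sets of groups, a sum over exponentially many models. We show that this posterior can be sampled to any accuracy in polynomial time, with no lower bound on the nonzero coefficients. For groups of bounded size, the design need only satisfy the sparse Riesz condition with spectrum bounds whose ratio is at most $1+c/\log p$. For Gaussian designs and $s$ candidate groups, $n\gtrsim s\log^3p$ observations suffice. The earlier guarantees for this regime that we know of need $n$ to be a superlinear power of $s$. The sampler is a birth and death process whose rates are computed from a smoothed group Lasso. We also show that the bound on the spectrum ratio is sharp up to a constant: at ratio $1+K/\log p$, sampling is NP-hard.

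## 1. Introduction

Let

$$Y=\sum_{k=1}^pX_k\beta_k+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),\tag{1.1}$$

where $X_k$ is the $n\times d_k$ design matrix of the $k$th group, $\sigma$ is known and $p\ge2$ may be far larger than $n$. The goal is to decide which $\beta_k$ are nonzero. Wei and Huang (2010) studied this problem under the sparse Riesz condition (SRC) of Zhang and Huang (2008). They showed that the group Lasso (Yuan and Lin (2006)) selects a model of the correct order, and that an adaptive second step finds the true model. Sharper estimation bounds are in Huang and Zhang (2010) and Lounici et al. (2011).

Exact selection is possible only if the smallest nonzero group is large enough, and this cannot be checked from the data. When many groups lie near the detection threshold, many models fit almost equally well, and one wants to know how likely each is. The classical answer is the spike-and-slab posterior (Mitchell and Beauchamp (1988), George and McCulloch (1993), and, for groups, Xu and Ghosh (2015)). It yields the Bayes selection rules, and posteriors of this kind have good frequentist properties (Castillo, Schmidt-Hieber and van der Vaart (2015)). The obstacle is computation.

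Existing guarantees fall short in different ways. Yang, Wainwright and Jordan (2016) proved rapid mixing of a Metropolis chain; see also Zhou et al. (2022). They assume that the coefficients are either large or collectively negligible, so that the posterior concentrates on one model. Montanari and Wu (2024) need no such gap, but require $n$ to be at least proportional to $p$. Kumar, Sarkar, Tian and Zhu (2025) treat $n\ll p$ with no gap, for coefficients drawn from the prior, and need $n\ge s^3\operatorname{polylog}p$, where $s$ is the expected model size. As we recall it, a 2026 preprint by the same authors lowers the exponent from $3$ to $3/2$. Lee, Xu and Chi (2026) study related questions for diffusion-based methods. By contrast, estimation needs only $n\gtrsim s\log p$.

This paper closes the gap between estimation and posterior computation up to logarithmic factors. The result holds for deterministic designs, for groups, and for fixed coefficients that may all lie at the detection threshold. We also determine, up to a constant, how tight the SRC must be.

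The proof combines two ideas. First, the Bochner identity of Boudou, Caputo, Dai Pra and Posta (2006) reduces a spectral gap to a quadratic inequality; see also Kondratiev, Kuna and Ohlerich (2013). We observe that this inequality needs to be checked only on nearly sparse vectors, where the SRC applies. Second, the inequality can fail at models that omit a large group. We remove this difficulty by letting a smoothed group Lasso fit the omitted groups, and we correct for the change exactly by rejection.

Section 2 defines the sampler and states the main theorem. Section 3 applies it to model (1.1), and Section 4 gives the lower bound. Section 5 discusses what remains open. All proofs are in Section 6.

## 2. Sampling the posterior under the sparse Riesz condition

For $A\subset\{1,\dots,p\}$, let $X_A=(X_k,k\in A)$, and let $|A|$ be the number of groups in $A$. Put $d=\max_kd_k$. The SRC with rank $q^*$ and spectrum bounds $c_*,c^*$ says that the eigenvalues of $X_A'X_A/n$ lie in $[c_*,c^*]$ whenever $|A|\le q^*$. Define

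$$\delta=\frac{c^*-c_*}{c^*+c_*}.$$

We rescale $X$, $Y$ and $\beta$ so that $\sigma=1$ and $\|X_A'X_A-I\|\le\delta$ for $|A|\le q^*$. Norms are Euclidean for vectors and spectral for matrices.

The prior includes group $k$ in the model $S$ independently, with odds $w_k\in(0,1]$, and is then conditioned on $|S|\le s$. Given $S$, the vectors $\beta_k$, $k\in S$, are independent $N(0,gI)$, and the others vanish. Corollary 3.2 removes the restriction $|S|\le s$. Write

$$a=1+1/g,\qquad E=\frac{X'X-I}{a},\qquad M=I+E,\qquad b=\frac{X'Y}{\sqrt a},\qquad \rho_k=w_k(1+g)^{-d_k/2}.$$

The matrix $M$ is positive definite. Integrating out $\beta$ gives the posterior

$$\pi(S)\propto\Big(\prod_{k\in S}\rho_k\Big)(\det M_S)^{-1/2}e^{F_0(S)},\qquad F_0(S)=\tfrac12b_S'M_S^{-1}b_S,\qquad |S|\le s,\tag{2.1}$$

where $M_S$ is the principal submatrix on $S$. Given $S$ and $Y$, the coefficients are Gaussian, so it is enough to sample $S$. Set

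$$L=\max_k\log(1/\rho_k),\qquad \Lambda^2=32(L+d+\log p).$$

If $d$ is bounded, and $g$ and the $1/w_k$ are at most polynomial in $p$, then $\Lambda^2\asymp\log p$.

We next define the smoothed group Lasso. Let $\varphi$ vanish on $(-\infty,0]$, with $\varphi''(t)=10t^3-15t^4+6t^5$ on $[0,1]$ and $\varphi''=1$ on $[1,\infty)$. Put

$$\psi(u)=\varphi(\|u\|-\Lambda),\qquad \eta=\nabla\psi,\qquad P(u)=\psi^*(u)-\tfrac12\|u\|^2,$$

where $\psi^*$ is the convex conjugate. The map $\eta$ is a smooth version of group soft thresholding. The penalty $P$ is convex, and $\Lambda\|u\|\le P(u)\le(\Lambda+\frac12)\|u\|$. Leaving the groups in $S$ unpenalized, define

$$F(S)=\max_\gamma\Big\{b'\gamma-\tfrac12\gamma'M\gamma-\sum_{k\notin S}P(\gamma_k)\Big\}.\tag{2.2}$$

Let $\gamma(S)$ be the unique maximizer and let $h(S)=b-E\gamma(S)$. Then $F(S)\ge F_0(S)$, with equality when $\gamma(S)$ is supported on $S$. Let $\tilde\pi$ be the distribution (2.1) with $F$ in place of $F_0$. Finally, put

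$$\nu_k(u)=\min\{1,\rho_ke^{\|u\|^2/2}\},\qquad N(h)=\sum_{k=1}^p\nu_k(h_k).$$

The quantity $N(h)$ is a soft count of the candidate groups. We write $S+i$ for $S\cup\{i\}$. Throughout, $C$ and $c_1,c_2,c_3$ are positive absolute constants.

For an accuracy $\alpha\in(0,1/2)$, the sampler has three steps.

1. Solve (2.2) with $S=\varnothing$, and set $S_0=\{k:\rho_ke^{\|h_k(\varnothing)\|^2/2}>1\}$.
2. Starting from $S_0$, run the following continuous-time chain for time $C(s+\log(1/\alpha))$. Each group in $S$ is deleted at rate $1$. If $|S|<s$, each $i\notin S$ is added at rate $\lambda_i(S)=\tilde\pi(S+i)/\tilde\pi(S)$.
3. Accept the final set $S$ with probability $e^{F_0(S)-F(S)}$. Otherwise repeat Step 2.

Chains of this type were used for model choice by Stephens (2000). We impose two conditions.

- **(C1)** The SRC holds with rank $q^*=20s$, and $\delta\Lambda^2\le c_1$.
- **(C2)** $N(h(\varnothing))\le s/100$.

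**Theorem 2.1.** *Under* (C1) *and* (C2), *the chain in Step 2 has spectral gap at least $1/2$. The output of the sampler is within total variation distance $\alpha$ of $\pi$. The expected number of convex programs* (2.2) *that it solves is $O(ps(s+\log(1/\alpha)))$, and its expected running time is polynomial in the input length and $\log(1/\alpha)$.*

**Remark 2.1.** The theorem is deterministic in $X$ and $Y$. Condition (C2) can be checked after one fit. Nothing is assumed about the size of the smallest coefficient, or about the sup-norm accuracy of any estimator.

**Remark 2.2.** The bound on $\delta$ does not depend on $s$, and this is what permits $n$ to be nearly linear in $s$. The spectral criteria of Bauerschmidt and Bodineau (2019) and Eldan, Koehler and Zeitouni (2022) involve the norm of the whole interaction matrix. They do not apply here, since $\|X'X\|$ is at least of order $p/n$.

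## 3. Group selection without a minimum signal condition

Condition (C2) holds with high probability for sparse coefficient vectors.

**Theorem 3.1.** *Assume* (C1). *Let $Y$ follow* (1.1), *where $\beta$ is fixed and has at most $q$ nonzero groups. Suppose that, in the rescaled units,*

$$1+q+\sum_kw_k\le c_2s,\qquad \|\beta\|^2\le g(1+g)\Lambda^2s.\tag{3.1}$$

*Then* (C2), *and hence the conclusion of Theorem 2.1, holds with probability at least $1-p^{-3}-e^{-c_3s}$.*

The second inequality in (3.1) only excludes coefficients far larger than the slab anticipates.

**Corollary 3.1.** *If the original design has independent $N(0,1)$ entries and $n\ge Cs(d+\log p)\Lambda^4$, then* (C1) *holds with probability at least $1-2p^{-3}$. In particular, when $\Lambda^2\asymp\log p$, a sample size of order $s\log^3p$ suffices for polynomial-time sampling, for every $\beta$ satisfying* (3.1).

The next result concerns selection when the prior is correct.

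**Corollary 3.2.** *Assume* (C1) *with $s\ge C(\sum_kw_k+\log p)$. Let $\beta$ be drawn from the prior without the restriction $|S|\le s$. Outside an event of probability $O(p^{-3})$, the unrestricted posterior can be sampled to accuracy $2p^{-3}$ in polynomial time, and all its inclusion probabilities can be estimated to within $O(p^{-2})$. Moreover:*

*(a) Selecting the groups whose estimated inclusion probability exceeds $1/2$ gives an expected number of selection errors within $O(1/p)$ of the minimum over all procedures.*

*(b) Selecting the largest set whose average estimated exclusion probability is at most $\alpha_0$ gives a false discovery rate of at most $\alpha_0+O(p^{-2})$.*

## 4. Necessity of the spectrum condition

Estimation needs only a bounded ratio $c^*/c_*$. Posterior computation needs more.

**Theorem 4.1.** *There is an absolute constant $K$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm performs either task below. In both, $d=1$, $g=1$, $w_k=1/p$, and the SRC holds with every rank.*

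*(a) Given any data with $\delta\le K/\log p$ that satisfy* (C2), *sample $\pi$ to accuracy $1/10$.*

*(b) Given any design with $\delta\le K/\sqrt{\log p}$, and $Y$ drawn from* (1.1) *with $\beta$ satisfying* (3.1), *sample $\pi$ to accuracy $1/10$ with probability at least $9/10$ over the noise.*

Here $\Lambda^2\asymp\log p$, so part (a) shows that the constant $c_1$ in (C1) cannot be made arbitrarily large. Part (b) shows that the SRC with a fixed ratio $c^*/c_*>1$ is insufficient, even for typical data.

## 5. Concluding remarks

The group Lasso can be used to compute the whole posterior distribution of the model, at a sample size within logarithmic factors of what estimation requires. For arbitrary data satisfying (C2), the threshold for the spectrum bounds is $c^*/c_*-1\asymp1/\log p$.

Several questions remain. For typical noise, our results place the threshold only between $1/\log p$ and $1/\sqrt{\log p}$. For Gaussian designs and coefficients drawn from the prior, we do not know whether $s\log^3p$ can be lowered to $s\log p$, and we have not optimized the dependence on $d$. We have also assumed a Gaussian slab and a known error variance.

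## 6. Proofs

A vector is called $m$-sparse if it has at most $m$ nonzero groups. We take $c_1$ small enough wherever needed, and $O(\cdot)$ hides only absolute constants. By (C1),

$$\|(Ev)_T\|\le\delta\|v\|\quad\text{if } v \text{ is } m\text{-sparse and } m+|T|\le20s.\tag{6.1}$$

We have $\Lambda>7$, $d\le\Lambda^2$ and $(\Lambda-2)^2\ge2L$. Hence

$$\nu_k(u)=1\ \text{ if }\|u\|\ge\Lambda-2,\qquad \nu_k(u')\le3\nu_k(u)\ \text{ if }\|u-u'\|\le1/\Lambda.\tag{6.2}$$

The function $\psi$ vanishes on $\|u\|\le\Lambda$. It satisfies $0\preceq\nabla^2\psi\preceq I$ and $\|u-\eta(u)\|\le2\Lambda$. Its third and fourth derivatives are bounded, as multilinear forms, by an absolute constant. The function $\chi(u)=\|u\|^2/2-\psi(u)$ satisfies

$$\tfrac12\min(\|u\|,\Lambda)^2\le\chi(u)\le\tfrac12\|u\|^2.$$

Let $\psi_{S,k}(u)$ equal $\|u\|^2/2$ for $k\in S$ and $\psi(u)$ otherwise. Let $\eta_S$ be the map with blocks $\nabla\psi_{S,k}$, each of which is 1-Lipschitz. The optimality condition for (2.2) is

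$$\gamma=\eta_S(b-E\gamma).\tag{6.3}$$

By Fenchel's equality, $F(S)=H_S(\gamma(S))$, where

$$H_S(\gamma)=\sum_k\psi_{S,k}\big((b-E\gamma)_k\big)+\tfrac12\gamma'E\gamma.$$

**Lemma 6.1.** *Assume* (C1). *Let $\gamma^0$ be $s$-sparse and put $z=b-E\gamma^0$. Suppose that $N(z)\le s/10$ and $\|\gamma^0-\eta_\varnothing(z)\|\le3\Lambda\sqrt s$. Then, for all $|S|\le s$, the vector $\gamma(S)$ is $2s$-sparse and $N(h(S))\le3N(z)+s/200$.*

*Proof.* Let $\mathcal B$ be the closed set of $2s$-sparse vectors within distance $12\Lambda\sqrt s$ of $\gamma^0$. Take $\gamma\in\mathcal B$ and put $h=b-E\gamma$. By (6.1), $\|(h-z)_T\|\le12\delta\Lambda\sqrt s$ for $|T|\le4s$. So at most $144c_1^2s\le s/200$ groups have $\|h_k-z_k\|>1/\Lambda$. By (6.2),

$$N(h)\le3N(z)+s/200\le s.$$

It follows that $\eta_S(h)$ is $2s$-sparse, as is $\eta_S(z)$. Also,

$$\|\eta_S(h)-\gamma^0\|\le\|\eta_S(h)-\eta_S(z)\|+\|\eta_S(z)-\eta_\varnothing(z)\|+3\Lambda\sqrt s\le(12\delta+5)\Lambda\sqrt s.$$

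Thus $\gamma\mapsto\eta_S(b-E\gamma)$ maps $\mathcal B$ into itself. All its values are $2s$-sparse, so (6.1) shows that it is a contraction with factor $\delta$. Its fixed point is $\gamma(S)$, by (6.3). ∎

From here to the end of the proof of Theorem 2.1, assume (C1) and (C2). Lemma 6.1 with $\gamma^0=\gamma(\varnothing)$ gives

$$N(h(S))\le s/25\qquad\text{for all }|S|\le s.\tag{6.4}$$

**Lemma 6.2.** *Let $|S|\le s$ and $h=b-E\gamma$, and suppose that $\gamma$ and $\eta_S(h)$ are $3s$-sparse. With $r=\eta_S(h)-\gamma$,*

$$|H_S(\gamma)-F(S)|\le4\delta\|r\|^2.$$

*Proof.* Put $v=\gamma-\gamma(S)$. Then $v=-r+\eta_S(h)-\eta_S(h(S))$, so $\|v\|\le\|r\|+\delta\|v\|$ and $\|v\|\le2\|r\|$. By (6.3), $H_S(\gamma)-F(S)$ equals $v'Ev/2$ plus the sum over $k$ of the first-order Taylor remainders of $\psi_{S,k}$ between $h_k(S)$ and $h_k$.

The $k$th remainder is at most $\|(Ev)_k\|^2/2$. It vanishes unless $k$ lies in $S$ or in the support of $\eta_S(h)$ or $\gamma(S)$, which leaves at most $6s$ groups. By (6.1), the total is at most $(\delta+\delta^2)\|v\|^2/2$ in absolute value. ∎

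For $|S|<s$ and $i\notin S$, define

$$u^i=\gamma(S+i)-\gamma(S),\qquad U^i=-Eu^i=h(S+i)-h(S).$$

**Lemma 6.3.** *We have $\|u^i\|\le4\Lambda$, and $\|U_B^i\|\le4\delta\Lambda\le1/\Lambda$ for every $|B|\le4s$. Moreover,*

$$\tfrac12\le\frac{\lambda_i(S)}{\rho_ie^{\chi(h_i(S))}}\le2,\qquad \sum_{i\notin S}\min\{1,\lambda_i(S)\}\le\frac{2s}{25}.\tag{6.5}$$

*Proof.* Write $h=h(S)$. By (6.3) and (6.1),

$$\|u^i\|\le\|\eta_{S+i}(h+U^i)-\eta_{S+i}(h)\|+2\Lambda\le\delta\|u^i\|+2\Lambda.$$

This proves the first two bounds.

Apply Lemma 6.2 to the set $S+i$ and the vector $\gamma(S)$, whose residual has norm at most $2\Lambda$. This gives $|F(S+i)-F(S)-\chi(h_i)|\le16\delta\Lambda^2$. The ratio $\det M_{S+i}/\det M_S$ is the determinant of a Schur complement with eigenvalues in $[1-\delta,1+\delta]$, so its logarithm is $O(d\delta)$. This proves the first part of (6.5). The second part follows from (6.4). ∎

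For $|S|\le s-2$ and distinct $i,j\notin S$, define

$$J_{ij}=\log\frac{\tilde\pi(S+i+j)\,\tilde\pi(S)}{\tilde\pi(S+i)\,\tilde\pi(S+j)},\qquad J_{ii}=0.$$

The following lemma is the main estimate.

**Lemma 6.4.** *If $T\cap S=\varnothing$ and $|T|\le2s$, then $\|J_T\|\le C\delta\Lambda^2$.*

*Proof.* Write $\gamma=\gamma(S)$ and $h=h(S)$. Let $A=S\cup\{k:\|h_k\|>\Lambda-2\}$ and $B=A\cup T$. By (6.2) and (6.4), $|A|\le2s$. Since $\|U_k^i\|\le1$, the vector $u^i$ is supported on $A\cup\{i\}$. Let $D$ be block diagonal with blocks $D_k=\nabla^2\psi_{S,k}(h_k)$. These vanish outside $A$.

*Step 1: the responses $u^i$ have bounded joint norm.* Let $\mathbf u$ and $\mathbf U$ be the matrices with columns $u_B^i$ and $U_B^i$, $i\in T$. Then $\|\mathbf U\|\le\delta\|\mathbf u\|$. Define the nonnegative matrix $R_{ki}=\|U_k^i\|^2$ for $k\in B$ and $i\in T$. Its column sums are at most $16\delta^2\Lambda^2$, and its row sums are at most $d\|\mathbf U\|^2$. By Schur's test,

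$$\|R\|\le4\delta^2\Lambda^2\|\mathbf u\|.$$

For $k\ne i$, Taylor's formula gives $u_k^i=D_kU_k^i+O(R_{ki})$. For $k=i$, we have $\|u_i^i-D_iU_i^i\|\le5\Lambda$. Hence

$$\|\mathbf u\|\le5\Lambda+\|\mathbf U\|+C\|R\|\le5\Lambda+(\delta+C\delta^2\Lambda^2)\|\mathbf u\|.$$

Therefore

$$\|\mathbf u\|\le10\Lambda,\qquad\|\mathbf U\|\le10\delta\Lambda,\qquad\|R\|\le\delta\Lambda^2.\tag{6.6}$$

*Step 2: an approximate solution for $S+i+j$.* Put

$$e_{ij}=(R'R)_{ij}+R_{ij}+R_{ji}.$$

Consider the vector $\gamma+u^i+u^j$, whose field is $h+U^i+U^j$. Its residual $r$ for the set $S+i+j$ vanishes outside $A\cup\{i,j\}$.

For $k\ne i,j$, the block $r_k$ is a mixed second difference of $\nabla\psi_{S,k}$, so it is $O(\|U_k^i\|\|U_k^j\|)$. At $k=i$ it equals $U_i^j-u_i^j$, which is $O(\|U_i^j\|)$. The case $k=j$ is symmetric. Thus $\|r\|^2=O(e_{ij})$, and Lemma 6.2 gives

$$F(S+i+j)=H_{S+i+j}(\gamma+u^i+u^j)+O(e_{ij}).$$

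*Step 3: the mixed difference.* Consider

$$H_{S+i+j}(\gamma+u^i+u^j)-H_{S+i}(\gamma+u^i)-H_{S+j}(\gamma+u^j)+H_S(\gamma).$$

The quadratic term of $H$ contributes $(u^i)'Eu^j$. For a group $k\ne i,j$, write $x=U_k^i$, $y=U_k^j$ and $Q=\nabla^2\psi_{S,k}$. Its contribution is

$$\int_0^1\!\!\int_0^1x'Q(h_k+t_1x+t_2y)\,y\,dt_1\,dt_2.$$

The bound on fourth derivatives gives

$$Q(h_k+t_1x+t_2y)=Q(h_k+t_1x)+Q(h_k+t_2y)-D_k+O(\|x\|\|y\|).$$

So the contribution is

$$x'u_k^j+y'u_k^i-x'D_ky+O(R_{ki}R_{kj}).\tag{6.7}$$

Groups outside $A\cup\{i,j\}$ contribute zero, and the main terms of (6.7) vanish for them too.

For $k=i$, with the same notation, the contribution is

$$\tfrac12\|h_i+x+y\|^2-\tfrac12\|h_i+x\|^2-\psi(h_i+y)+\psi(h_i)=y'u_i^i+O(\|y\|^2).$$

Since $\|x\|\le1$ and $u_i^j-D_iy=O(\|y\|^2)$, this agrees with the main terms of (6.7) up to $O(R_{ij})$. The case $k=j$ is symmetric. Summing over $k$, and using $U^i=-Eu^i$ and Step 2, we obtain

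$$F(S+i+j)-F(S+i)-F(S+j)+F(S)=-(u^i)'Eu^j-(U^i)'DU^j+O(e_{ij}).$$

By (6.6), the matrix formed by the first two terms has norm $O(\delta\Lambda^2)$. Deleting its diagonal at most doubles the norm. The matrix of errors has norm $O(\|R\|^2+\|R\|)=O(\delta\Lambda^2)$.

*Step 4: the determinant.* Let $W$ be the Schur complement of $M_S$ in $M_{S\cup T}$, so that $\|W-I\|\le\delta$. The determinant contributes

$$-\tfrac12\log\det\big(I-W_{ii}^{-1/2}W_{ij}W_{jj}^{-1}W_{ji}W_{ii}^{-1/2}\big)=O(\|W_{ij}\|_F^2)$$

to $J_{ij}$. These terms have row and column sums $O(d\delta^2)$, and Schur's test completes the proof. ∎

**Proof of Theorem 2.1.**

*Step 1: the spectral gap.* The chain is irreducible and reversible with respect to $\tilde\pi$. Write its generator as $\mathcal L=\sum_i\mathcal L_i$, where $\mathcal L_i$ adds or deletes group $i$. For a function $f$ and $i\notin S$, $|S|<s$, let $v_i(S)=\lambda_i(S)(f(S+i)-f(S))$. The Dirichlet form is

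$$\mathcal E(f)=\sum_{|S|<s}\tilde\pi(S)\sum_{i\notin S}v_i^2/\lambda_i.$$

By reversibility,

$$\sum_i\mathbb E_{\tilde\pi}(\mathcal L_if)^2=\mathcal E(f)+\sum_{|S|<s}\tilde\pi(S)\sum_{i\notin S}v_i^2.$$

For $i\ne j$, we compute $\mathbb E_{\tilde\pi}[\mathcal L_if\,\mathcal L_jf]$ by grouping states into squares $\{S,S+i,S+j,S+i+j\}$. If $|S|\le s-2$, the square contributes

$$\tilde\pi(S)(1-e^{J_{ij}})v_iv_j+\tilde\pi(S+i+j)\big(f(S+i+j)-f(S+i)-f(S+j)+f(S)\big)^2.$$

If $|S|=s-1$, it contributes $\tilde\pi(S)v_iv_j$, and these terms combine with $\sum_iv_i^2$ to form a square. Dropping nonnegative terms, we find

$$\mathbb E_{\tilde\pi}(\mathcal Lf)^2\ge\mathcal E(f)+\sum_{|S|\le s-2}\tilde\pi(S)\big(\|v\|^2-v'\Gamma v\big),\qquad\Gamma_{ij}=e^{J_{ij}}-1.\tag{6.8}$$

Fix $S$. By Lemma 6.4 and Schur's test, $\|\Gamma_T\|\le\|J_T\|+C\|J_T\|^2\le1/8$ whenever $|T|\le2s$.

Put $m_i=\min\{1,\lambda_i\}$, and normalize $v$ so that $\sum_iv_i^2/m_i=1$. Then $\|v\|\le1$. By the Cauchy–Schwarz inequality and (6.5), also $\|v\|_1\le\sqrt s$. As in Candès, Romberg and Tao (2006), order the entries of $v$ by decreasing modulus and split them into consecutive blocks of size $s$. The norms of these blocks sum to at most $\|v\|+\|v\|_1/\sqrt s\le2$. Hence $v'\Gamma v\le1/2$. Undoing the normalization,

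$$v'\Gamma v\le\tfrac12\sum_iv_i^2/m_i\le\|v\|^2+\tfrac12\sum_iv_i^2/\lambda_i.$$

So (6.8) gives $\mathbb E_{\tilde\pi}(\mathcal Lf)^2\ge\mathcal E(f)/2$. Applied to eigenfunctions, this shows that the gap is at least $1/2$.

*Step 2: the starting point.* Let $x_k=\rho_ke^{\chi(h_k(\varnothing))}$. Then $S_0=\{k:x_k>1\}$ and $|S_0|\le s$. Lemma 6.2, applied to $\gamma(\varnothing)$, gives

$$F(S)=F(\varnothing)+\sum_{k\in S}\chi(h_k(\varnothing))+O(s).$$

Also $\log\det M_S=O(s)$. Thus $\tilde\pi(S)\propto e^{O(s)}\prod_{k\in S}x_k$. Since

$$\prod_k(1+x_k)\le e^{N(h(\varnothing))}\prod_{k\in S_0}x_k,$$

we have $\tilde\pi(S_0)\ge e^{-Cs}$. The distance to $\tilde\pi$ at time $t$ is at most $e^{-t/2}\tilde\pi(S_0)^{-1/2}$. At the prescribed time it is therefore at most $\alpha/10$.

*Step 3: the rejection step.* If $\|h_k(S)\|\le\Lambda$ for all $k\notin S$, then $\gamma(S)$ is supported on $S$ and the set $S$ is accepted. We bound the $\tilde\pi$-probability of the remaining sets.

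Suppose that $|S|<s$ and $\|h_k(S)\|>\Lambda$ for some $k\notin S$. By (6.5), $\tilde\pi(S)\le2e^{L-\Lambda^2/2}\tilde\pi(S+k)$. Such sets have total mass at most $2pe^{L-\Lambda^2/2}\le1/10$.

Now let $|S|=s$. If $j\in S$ and $\lambda_j(S\setminus\{j\})>1$, then Lemma 6.3 and (6.2) give $\nu_j(h_j(S))\ge1/6$. By (6.4), there are at most $6s/25$ such $j$. Counting the other pairs $(S,j)$, we get

$$\frac{19s}{25}\,\tilde\pi(|S|=s)\le\sum_{|S'|=s-1}\tilde\pi(S')\sum_{j\notin S'}\min\{1,\lambda_j(S')\}\le\frac{2s}{25}.$$

The acceptance probability under $\tilde\pi$ thus exceeds $3/4$. An accepted draw from $\tilde\pi$ has law exactly $\pi$. Hence the output is within $\alpha/2$ of $\pi$, and the expected number of trials is at most $2$.

*Step 4: the cost.* Deletions occur at total rate at most $s$, and additions outnumber deletions by at most $s$. A run of length $t$ therefore makes at most $2st+s$ jumps on average. Each jump requires $O(p)$ values of $F$.

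Each value can be computed deterministically to additive accuracy $\alpha/C$ in polynomial time, by the ellipsoid method. Using these approximations changes the stationary weights, the rates and the acceptance probabilities by factors $e^{O(\alpha/C)}$. The gap changes by a factor of the same form, and the additional error is at most $\alpha/2$ for large $C$. ∎

**Proof of Theorem 3.1.** Take $\gamma^0=\sqrt a\,\beta$, so that

$$z=b-E\gamma^0=(\beta+X'\varepsilon)/\sqrt a.$$

By Gaussian concentration, $\max_k\|X_k'\varepsilon\|\le\Lambda$ with probability at least $1-p^{-3}$. On this event, $\eta(z_k)=0$ whenever $\beta_k=0$. Since $\sqrt a-1/\sqrt a=(g(1+g))^{-1/2}$, condition (3.1) gives

$$\|\gamma^0-\eta_\varnothing(z)\|\le\frac{\|\beta\|}{\sqrt{g(1+g)}}+3\Lambda\sqrt q\le3\Lambda\sqrt s.$$

Put $\xi_k=\nu_k(X_k'\varepsilon/\sqrt a)$, so that $N(z)\le q+\sum_k\xi_k$. For a standard normal vector $Z$ of dimension $d_k$,

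$$\mathbb E\,\nu_k(Z/\sqrt a)\le\rho_k(1-1/a)^{-d_k/2}=w_k.$$

Also $\nu_k(\sqrt{1+\delta}\,u)\le2\nu_k(u)$, because $\delta L\le c_1$. For $|T|\le s$, the density of $X_T'\varepsilon$ is at most $((1+\delta)/(1-\delta))^{d|T|/2}\le2^{|T|}$ times the $N(0,(1+\delta)I)$ density. Therefore

$$\mathbb E\prod_{k\in T}\xi_k\le\prod_{k\in T}4w_k.$$

Let $m=\lfloor s/2000\rfloor$. The $\xi_k$ lie in $[0,1]$, so $\sum_k\xi_k\ge2m$ implies $m!\sum_{|T|=m}\prod_{k\in T}\xi_k\ge m^m$. By Markov's inequality, for small $c_2$,

$$\mathbb P\Big(\sum_k\xi_k\ge2m\Big)\le\Big(\frac{4\sum_kw_k}{m}\Big)^m\le2^{-m}.$$

Outside the two exceptional events, $N(z)\le s/600$. Lemma 6.1 then gives $N(h(\varnothing))\le s/100$. ∎

**Proof of Corollary 3.1.** The singular values of an $n\times m$ standard Gaussian matrix, $m\le n$, lie in $\sqrt n\pm(\sqrt m+t)$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek (2001)). Take $m\le20sd$ and $t^2=2(20s+3)\log p$. A union bound over at most $p^{20s}$ sets gives $\delta\le C\sqrt{s(d+\log p)/n}$ with the stated probability. ∎

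**Proof of Corollary 3.2.** By binomial and chi-square tail bounds, (3.1) holds with probability at least $1-p^{-6}$. The posterior mass of $\{|S|>s\}$ has expectation equal to its prior mass, which is at most $p^{-6}$. So this mass is at most $p^{-3}$ outside an event of probability $p^{-3}$. Now apply Theorems 3.1 and 2.1 with $\alpha=p^{-3}$.

By Hoeffding's inequality, $p^5$ independent runs estimate all inclusion probabilities to within $O(p^{-2})$, except with probability $O(p^{-3})$. The Bayes rule in (a) thresholds the exact probabilities at $1/2$, and an error $e$ in a probability costs at most $2e$ in posterior risk. In (b), the conditional expectation of the false discovery proportion is the average exact exclusion probability of the selected groups. Both claims follow. ∎

**Proof of Theorem 4.1.** For some absolute $\kappa>0$, it is NP-hard to approximate the maximum cut of a 3-regular graph within a factor $1-\kappa$ (Berman and Karpinski (1999)). Take such a graph, with a large number $m$ of vertices and adjacency matrix $\mathsf A$. Set $n=p=m^2$ and $s=\lceil(m+2)/c_2\rceil$.

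Choose $X$ so that $X'X$ is $I+(\delta/3)\mathsf A$ on the first $m$ coordinates and the identity on the others. Here $\delta=K/\log p$ in (a), and $\delta=K/\sqrt{\log p}$ in (b). Put $\theta=\delta/6$ and $t^2=2L/(1-3\theta)$, where $L=\log(\sqrt2\,p)$. Let $\beta_k=\sqrt2\,t/(1+\delta)$ for $k\le m$, and $\beta_k=0$ otherwise. Then (3.1) holds.

In (a) take $Y=X\beta$, and in (b) draw $Y$ from (1.1). In both cases $b_k=t\,1\{k\le m\}+\zeta_k$, where $\zeta=0$ in (a) and $\zeta=X'\varepsilon/\sqrt2$ in (b). In (a), $t<\Lambda$, so $\gamma(\varnothing)=0$ and $N(h(\varnothing))\le m+1$. Thus (C2) holds.

With probability $1-o(1)$,

$$\sum_{k\le m}\zeta_k^2\le4m,\qquad\sum_{k>m}\rho_ke^{b_k^2/4}\le\sum_{k>m}\rho_ke^{b_k^2/2}\le m,$$

the last bound by Markov's inequality. On this event, summing out the coordinates $k>m$ multiplies the weight of each $V\subset\{1,\dots,m\}$ by a factor between $1$ and $e^m$.

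Let $e(V)$ be the number of edges inside $V$, so that $\operatorname{cut}(V)=3|V|-2e(V)$. Expanding $(I+\theta\mathsf A_V)^{-1}$, we find that the marginal log-posterior of $V$ is, up to a constant,

$$(t^2/2-L)|V|-\theta t^2e(V)+O(m\Delta)=\tfrac12\theta t^2\operatorname{cut}(V)+O(m\Delta).$$

For large $m$, we may take $\Delta=1$ in (a) and $\Delta=\sqrt L$ in (b). In either case $\theta t^2/2\ge K\Delta/6$.

There are only $2^m$ sets $V$. So, with posterior probability at least $1-e^{-m}$, $\operatorname{cut}(V)$ is within $O(m/K)$ of the maximum cut, which is at least $3m/4$. Rounding the data to polynomially many digits does not affect this conclusion. For large $K$, either sampler would therefore find a $(1-\kappa)$-approximate maximum cut with probability at least $2/3$, which implies $\mathrm{NP}=\mathrm{RP}$. ∎
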